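\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper, top=3cm, bottom=3cm, left=2.5cm, right=2.5cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\LA}{\mathcal A}
\newcommand{\MM}{\mathcal M}
\newcommand{\EE}{\mathcal E}
\newcommand{\KK}{\mathcal K}
\newcommand{\WW}{\mathcal W}
\newcommand{\BB}{\mathfrak B}
\newcommand{\Gr}{\mathsf E}
\newcommand{\vv}{\mathbf v}
\newcommand{\uu}{\mathbf u}
\newcommand{\ttt}{\mathbf t}
\newcommand{\mm}{\mathbf m}
\newcommand{\ee}{\mathbf e}
\newcommand{\dd}{\mathbf d}
\newcommand{\jj}{\mathbf j}
\newcommand{\kk}{\mathbf k}
\newcommand{\rr}{\mathbf r}
\newcommand{\sss}{\mathbf s}
\newcommand{\xx}{\mathbf x}
\newcommand{\zz}{\mathbf z}
\newcommand{\cc}{\mathbf c}
\newcommand{\lkv}{\boldsymbol\ell}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bla}{\boldsymbol\lambda}
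\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cube}{Box}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\title[A converse for immersed concordances]{A converse to the Heegaard Floer inequalities for immersed concordances of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Borodzik and Gorsky showed that a concordance with positive double points between two links forces inequalities between their $H$-functions. We determine all constraints of this kind. For each pattern of double points we give a finite list of inequalities. We prove that a pair of functions comes from two links joined by such a concordance if and only if it satisfies this list and the three standard properties of an $H$-function. The links can then be chosen to differ by crossing changes. In particular, the standard properties characterize the $H$-functions of links and the sequences $V_k$ of knots.
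\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview}
The $H$-function of an oriented link in $S^3$ records the $d$-invariants of its large surgeries. For a knot it is the sequence $V_k$ of Rasmussen and Ni--Wu \cite{Ras,NW}. It was defined for L-space links in \cite{GN} and for all links in \cite{BG}. Suppose the link has $n$ components with linking numbers $\ell=(\ell_{ij})_{i\ne j}$, and let $\lkv$ be the vector with entries $\frac12\sum_{j\neq i}\ell_{ij}$. As in \cite{BG}, put $J(\mm)=H(\mm+\lkv)$ for $\mm\in\Z^n$. Writing $|\mm|=\sum m_i$, one has the following properties; see \cite[Section 3]{BG} and \cite[Section 2]{GLM}.
\begin{itemize}
\item[(A1)] $J(\mm-\ee_i)-J(\mm)\in\{0,1\}$.
\item[(A2)] $J(-\mm-2\lkv)=J(\mm)+|\mm+\lkv|$.
\item[(A3)] There is $R$ such that, for each $i$, $J(\mm)$ does not depend on $m_i$ in the region $m_i\ge R$. The resulting function of $n-1$ variables again satisfies (A1)--(A3), for the remaining linking numbers. For $n=0$ we require $J=0$.
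\end{itemize}
We call any function $J\colon\Z^n\to\Z$ with these properties \emph{$\ell$-admissible}.

An \emph{annular positively self-intersecting concordance} (APSIC) from $\LL_1$ to $\LL_2$ is a union of immersed annuli $A_1,\dots,A_n\subset S^3\times[1,2]$ joining corresponding components, whose only singularities are positive double points. Its \emph{type} is the graph $\Gr$ on $\{1,\dots,n\}$ with an edge $ij$ for each point of $A_i\cap A_j$ and a loop $ii$ for each double point of $A_i$. A sequence of positive (negative-to-positive) crossing changes gives an APSIC, and so also has a type.

Let $\eta_{ij}$ be the number of edges $ij$, and let $\rr=(\eta_{11},\dots,\eta_{nn})$. For a set of edges $F$ put $\deg F=\sum_{ij\in F}(\ee_i+\ee_j)$. For an orientation $o$ of the edges that are not loops, let $\kk(o)$ be the vector of in-degrees. The main estimate of Borodzik and Gorsky \cite[Theorem 6.1]{BG} says that an APSIC of type $\Gr$ forces
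\begin{equation}\label{eq:BG}
J_1(\mm+\kk(o))\le J_2(\mm)\le J_1(\mm-\rr).
\end{equation}
We complete \eqref{eq:BG} to a necessary and sufficient condition.

\begin{theorem*}[Theorem~\ref{thm:main}]
Let $\Gr$ be any finite graph on $\{1,\dots,n\}$, and let $\ell^2_{ij}=\ell^1_{ij}+\eta_{ij}$ for $i\ne j$. For two functions $J_1,J_2\colon\Z^n\to\Z$ the following are equivalent.
\begin{itemize}
\item[(a)] There are links $\LL_1,\LL_2$ with linking numbers $\ell^1,\ell^2$ and $J$-functions $J_1,J_2$, and an APSIC of type $\Gr$ from $\LL_1$ to $\LL_2$.
\item[(b)] There are such links with $\LL_2$ obtained from $\LL_1$ by positive crossing changes of type $\Gr$.
\item[(c)] Each $J_s$ is $\ell^s$-admissible, and for all $\mm$, all orientations $o$ and all sets of edges $F$,
\begin{equation}\label{eq:complete}
J_1(\mm+\kk(o))\le J_2(\mm),\qquad J_2(\mm+\rr-\deg F)\le J_1(\mm)+\#F.
\end{equation}
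\end{itemize}
\end{theorem*}

The case $F=\emptyset$ of \eqref{eq:complete} is \eqref{eq:BG}, and the other cases cannot be dropped. For example, take $n=1$ and two double points. The function of the unknot and the function with $J_2(0)=2$, $J_2(1)=1$, $J_2(2)=0$ satisfy \eqref{eq:BG} but not \eqref{eq:complete}. For one double point, however, (A2) reduces \eqref{eq:complete} to \eqref{eq:BG}. So the crossing change theorem of \cite{BG} becomes an equivalence.

\begin{corollary*}
Let $J_1,J_2$ be admissible, for the linking numbers before and after a positive crossing change of type $ij$. They are the $J$-functions of two links related by such a change if and only if, for all $\mm$,
\begin{align*}
J_2(\mm+\ee_i)&\le J_1(\mm)\le J_2(\mm)&&\text{when } i=j,\\
J_2(\mm)&\le J_1(\mm)\le\min\{J_2(\mm-\ee_i),J_2(\mm-\ee_j)\}&&\text{when } i\ne j.
\end{align*}
\end{corollary*}

The graph with no edges gives a description of all $H$-functions.

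\begin{corollary*}[Corollary~\ref{cor:real}]
Every $\ell$-admissible function is the $J$-function of a link with linking numbers $\ell$. In particular, a sequence of integers $(V_k)_{k\ge0}$ is the $V$-sequence of a knot if and only if $V_k-V_{k+1}\in\{0,1\}$ for all $k$ and $V_k=0$ for $k\gg0$.
\end{corollary*}

The estimate \eqref{eq:BG} extends work of Borodzik and Livingston on knots \cite{BL}. Later results include Sato's full-twist inequality \cite{Sa1}, the four-genus bounds of \cite{Liu,GLM}, and Zemke's grading formulas \cite{Zem}. The closest work is that of Alishahi, Gorsky and Liu \cite{AGL}, who study the $2^p$ maps attached to $p$ crossing changes between different components and compute their degrees. The implication (a)$\Rightarrow$(c) follows readily from these methods, and we claim little novelty for it. Our contribution is the converse. We know of no earlier general realization theorem for $H$-functions, even for knots.

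Several ideas in the proof have precedents. Differences of L-space knots are a familiar source of examples \cite{Hom,BCG}, and subadditivity of $V_k$ is due to Bodn\'ar, Celoria and Golla \cite{BCG}. Sato \cite{Sa2} moves bands and changes their framings by twists of small linking number, as we do in Section~\ref{sec:model}. The last step follows the lattice form of the Stone--Weierstrass theorem: it passes from sharpness at pairs of points to arbitrary functions by taking maxima and minima.

As in \cite{BG}, all double points are positive. When both signs occur, Proposition~\ref{prop:ineq} still gives inequalities, but we do not prove a converse in that case.

\subsection{Structure of the paper}
Section~\ref{sec:back} collects the background. Section~\ref{sec:psic} proves \eqref{eq:complete} and constructs one pair of links for which each of the resulting bounds is attained. In Section~\ref{sec:min} we build links whose $H$-function is, in a large box, a prescribed minimum of translates of a given one. Section~\ref{sec:dual} uses duality to turn these minima into maxima and to control the function outside the box. The two constructions are combined in Section~\ref{sec:real}, and the main theorem is proved in Section~\ref{sec:proof}.

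\subsection{Notations and conventions}
Links are oriented, their components are ordered, and everything is smooth. Coefficients are in $\F=\Z/2$. We write $|\vv|=\sum v_i$ and $\|\vv\|=\sum|v_i|$. For $I\subset\{1,\dots,n\}$, a subscript $I$ denotes a subvector or a sublink. The lattice points with all $|v_i|\le R$ form $\Cube_R$; we always take $R\ge1$.

Invariants of a string link are those of its closure. String links are multiplied by stacking, and $X^{-1}$ denotes the reflected string link. Thus $X^{-1}X$ is concordant to the trivial string link, and the closure of $X^{-1}$ is the reversed mirror image of the closure of $X$. For knots $K=(K_1,\dots,K_n)$, we write $X\#K$ for the result of tying $K_i$ into the $i$-th component. Such local knots commute with all string links.

\section{The $H$-function and link Floer homology}\label{sec:back}

\subsection{A symmetric normalization}
For an $\ell$-admissible $J$ and $\vv\in\Z^n+\lkv$ put
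\[G(\vv)=2J(\vv-\lkv)+|\vv|.\]
We call $G$ admissible as well. Letting $m_i\to\infty$ for $i\notin I$ defines functions $G_I$. For a link $\LL$ we write $G_\LL$ and $G_{\LL,I}$; the latter is the function of the sublink $\LL_I$. The unlink has $G(\vv)=\|\vv\|$.

Admissibility says that $G_\emptyset=0$ and that $G$ and all $G_I$ have the following properties. First, $G$ is even, $G(\vv)\equiv|\vv|\pmod2$, and $G(\vv+\ee_i)-G(\vv)=\pm1$. In particular $G$ is $1$-Lipschitz. Second, if $\hat\imath$ is the complement of $i$, $\bla_i=(\ell_{ij}/2)_{j\ne i}$ and $\varepsilon=\pm1$, then
\begin{equation}\label{eq:bdry}
G(\vv)\ge\varepsilon v_i+|\bla_i|+G_{\hat\imath}(\vv_{\hat\imath}-\varepsilon\bla_i),
\end{equation}
with equality once $\varepsilon v_i\ge R-1$, for some $R$. We call $R$ a \emph{radius} of $G$ if it works for all $G_I$.

Let $\partial G$ be the maximum of the $2n$ right hand sides of \eqref{eq:bdry}. It depends only on $\ell$ and the $G_I$ with $I$ proper. Outside $\Cube_R$ we have $G=\partial G$. Moreover $G(\vv)=G(\bar\vv)+\|\vv-\bar\vv\|$, where $\bar\vv$ is the nearest point of $\Cube_R$.

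Iterating \eqref{eq:bdry} gives the following. Partition the indices into $S_+,S_-,C$, put $y_i=\pm1$ on $S_\pm$, and let $S=S_+\cup S_-$. Write $\ell(\cdot,\cdot)$ for the total linking number of two sets. Then
\begin{equation}\label{eq:iter}
G(\vv)\ge\sum_{i\in S}y_iv_i+\ell(S_+,S_-)+\tfrac12\ell(S,C)+G_C\Bigl(\vv_C-\sum_{i\in S}y_i(\bla_i)_C\Bigr),
\end{equation}
with equality when all $y_iv_i$ are large.

\begin{lemma}\label{lem:compare}
Let $G,G'$ be $\ell$-admissible and let $R$ be a radius of $G$. If $G'_I=G_I$ for all proper $I$ and $G'=G$ on $\Cube_R$, then $G'=G$.
\end{lemma}
\begin{proof}
Outside the box, $G=\partial G=\partial G'\le G'$. Also $G'(\vv)\le G'(\bar\vv)+\|\vv-\bar\vv\|=G(\vv)$.
\end{proof}

\begin{lemma}\label{lem:ops}
Let $G$ be $\ell$-admissible with radius $R$, and let $G'$ be $\ell'$-admissible. The functions
\[(G*G')(\vv)=\min_\ttt\,[G(\ttt)+G'(\vv-\ttt)],\qquad (G\oslash G')(\vv)=\max_\ttt\,[G(\ttt)-G'(\ttt-\vv)]\]
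are admissible for $\ell+\ell'$ and $\ell-\ell'$ respectively. If $\ell=\ell'$, then $\min(G,G')$ is $\ell$-admissible. All three operations commute with passing to $I$, and
\begin{equation}\label{eq:divbox}
(G\oslash G')(\vv)=\max\Bigl\{\partial(G\oslash G')(\vv),\ \max_{\ttt\in\Cube_R}[G(\ttt)-G'(\ttt-\vv)]\Bigr\}.
\end{equation}
\end{lemma}
\begin{proof}
The extrema exist because $G$ and $G'$ are $\|\cdot\|+O(1)$. Only \eqref{eq:bdry} needs checking, and for $\min(G,G')$ it is clear. For $G*G'$, add the inequalities for $G$ and $G'$; both are equalities when $t_i$ and $v_i-t_i$ are large.

For $G\oslash G'$, the bracket is nondecreasing in $t_i$ for $t_i\ge R-1$, and it is eventually constant. The maximum of its limit over the other coordinates is the right hand side of \eqref{eq:bdry} for $G_{\hat\imath}\oslash G'_{\hat\imath}$. The same holds as $t_i\to-\infty$, which gives \eqref{eq:divbox}. If $v_i\ge R+R'$, where $R'$ is a radius of $G'$, then the bracket is nondecreasing for all $t_i$. This gives equality in \eqref{eq:bdry}.
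\end{proof}

\subsection{The link Floer complex}
Let $C(\LL)$ be the link Floer complex over the ring $\RR=\F[U_1,V_1,\dots,U_n,V_n]$; see \cite{OS08,Zem} and \cite[Section 2]{AGL}. It is free and finitely generated. We grade it by the Alexander grading $A$ and the \emph{height} $\hgt=|A|-\mathrm{gr}_{\mathbf w}$. Then $U_i$, $V_i$ and the differential have degrees $(-\ee_i,1)$, $(\ee_i,1)$ and $(\mathbf 0,1)$. We use the following standard facts.
\begin{itemize}
\item[(F1)] The products $U_iV_i$ act by homotopic maps. After all variables are inverted, the homology in degree $(\vv,h)$ is $\F$ if $h\equiv|\vv|\pmod 2$ and is zero otherwise. A class is \emph{non-torsion} if it survives this localization. The number $G_\LL(\vv)$ is the least height of a non-torsion class of Alexander degree $\vv$.
\item[(F2)] Tying a knot $K$ into the $i$-th component tensors the complex with $C(K)$ over $\F[U_i,V_i]$.
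\item[(F3)] The complex of the reversed mirror image is $\operatorname{Hom}_\RR(C(\LL),\RR)$. The dual of a basis element of degree $(\vv,h)$ has degree $(-\vv,n-1-h)$.
\end{itemize}

\subsection{Twists and fusions}
The next proposition is known in substance; see \cite[Section 6]{BG}, \cite{Zem} and \cite{AGL}. We include the computation to fix the normalizations.

\begin{proposition}\label{prop:ineq}\
\begin{itemize}
\item[(a)] Suppose $\LL_1$ and $\LL_2$ are joined by disjoint embedded annuli in $(S^3\times[1,2])\,\#\,r\CPb$. Let $\bxi_k\in\Z^n$ list their intersection numbers with the $k$-th exceptional sphere. Then for all $j_k\in\Z+\frac12(|\bxi_k|-1)$,
\[G_{\LL_2}\Bigl(\vv+\sum j_k\bxi_k\Bigr)\le G_{\LL_1}(\vv)+\sum\Bigl(j_k^2+\frac{|\bxi_k|^2-1}4\Bigr).\]
\item[(b)] If $\LL'$ is obtained by fusing the first two components of $\LL$ along an oriented band, then $G_{\LL'}(v_1+v_2,v_3,\dots,v_n)\le G_\LL(\vv)$.
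\item[(c)] $G$ is additive under split unions.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\Lambda$ be a framing matrix with large diagonal, and put $\cc=2\vv-\Lambda(1,\dots,1)^T$. By \cite[Theorem 4.10]{BG},
\[4d(S^3_\Lambda(\LL),\mathfrak s_\vv)=\cc^T\Lambda^{-1}\cc-n-8H(\vv).\]
Part (c) follows from additivity of $d$. For the other parts we use the inequality of \cite{OS03}: across a negative definite cobordism, $4d$ increases by at least $c_1^2+b_2$.

In (a), put $\Lambda_2=\Lambda_1+\sum\bxi_k\bxi_k^T$. The trace of the surgery on $\LL_1$ embeds in the $r$-fold blow-up of the trace for $\LL_2$. The complement is negative definite with $b_2=r$. Let $\vv_2=\vv+\sum j_k\bxi_k$, with corresponding class $\cc_2$. Extend $\cc_2$ to the blow-up by the odd numbers $e_k=|\bxi_k|-2j_k$. It restricts to $\cc_2+\sum e_k\bxi_k$, which is the class corresponding to $\vv$. Hence $8H_{\LL_2}(\vv_2)\le8H_{\LL_1}(\vv)+\sum(e_k^2-1)$, and this is (a).

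In (b), the trace for $\LL'$ embeds in the trace for $\LL$, with the new generator mapping to the sum of the first two. The complement is positive definite with $b_2=1$. The class of $\vv$ restricts to the class of $\vv'=(v_1+v_2,v_3,\dots,v_n)$. Reversing the orientation of the complement gives $H_{\LL'}(\vv')\le H_\LL(\vv)$.
\end{proof}

In particular $G$ is a concordance invariant. A \emph{twist along $\bxi$} will mean a right-handed full twist on the strands passing through a disk whose boundary has linking numbers $\bxi$ with the link. Part (a) with $r=1$ applies to it. Taking $j=\frac12$ or $j=0$, we see that a twist along $\mathbf0$ or $\pm\ee_i$ does not increase $G$.

The closure of a product of string links is a fusion of the split union of their closures. Therefore
\begin{equation}\label{eq:sub}
G_{XY}(\vv+\ttt)\le G_X(\vv)+G_Y(\ttt).
\end{equation}

\subsection{Staircases}
A Laurent monomial in $U,V$ is determined by its degree $(u,h)$, where $u\equiv h\pmod2$. For an L-space knot $K$, the complex $C(K)$ is a staircase \cite{OS05}. It is the minimal free resolution of the ideal $I_K\subset\F[U,V]$ spanned by the monomials with $h\ge G_K(u)$. We call the generators of $I_K$ \emph{corners}. Each remaining basis element is a relation between adjacent corners $(u,h)$ and $(u',h')$, and has height $\frac12(h+h'+|u-u'|)-1$.

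Write $\Delta_K(t)/(1-t)=\sum_{\sigma\in\Sigma}t^\sigma$ with $\min\Sigma=0$. Each maximal run of consecutive integers in $\Sigma$, starting at $\sigma$, gives a corner with $u=g(K)-\sigma$ and $h=u+2\#(\Sigma\cap[0,\sigma))$. For the torus knot $T(c,mc+1)$ the corners are
\begin{equation}\label{eq:torus}
\Bigl(c\nu,\ \frac{m(c^2-1)}4+\min_{j_1+\dots+j_m=\nu}\sum j_l^2\Bigr),\qquad j_l\in\Z+\frac{c-1}2,\quad|j_l|\le\frac{c-1}2.
\end{equation}
A corner of a sum of L-space knots is a tensor product of corners of the summands. A corner of a tuple of such sums is a choice of one corner for each, with heights added.

\begin{lemma}\label{lem:sum}
For each link $Z$ there is $\beta$ such that $G_Z(\uu)\ge\|\uu\|-\beta$ and the following holds. Let each $K_i$ be a sum of knots $T(c,mc+1)$ with $c\ge c_0$. Let $h_0$ be the sum of $m(c^2-1)/4$ over all summands. Then
\[G_{Z\#K}(\vv)\le\min_{\text{\rm corners }(\uu,h)}[h+G_Z(\vv-\uu)],\]
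with equality if $G_{Z\#K}(\vv)<h_0+c_0/2-\beta$.
\end{lemma}
\begin{proof}
The inequality follows from (F2). A basis element of $\bigotimes C(K_i)$ that is not a corner has height at least $h_0+c_0/2-1$. Heights in $C(Z)$ are bounded below. So a cycle of height less than $h_0+c_0/2-\beta$ has the form $\sum z_x\otimes x$, summed over corners $x$. Each $z_x$ is a cycle, and if the sum is non-torsion then so is some $z_x$.
\end{proof}

\section{Inequalities for an APSIC and their sharpness}\label{sec:psic}

\subsection{The inequalities}
Let $\Gr$ have $p$ edges. Let $\mathcal Z^+$ be the set of sums $\sum_{ij\in\Gr}\pm\frac12(\ee_i+\ee_j)$, and let $\mathcal Z^-$ be the set of sums $\sum_{ij\in\Gr}\pm\frac12(\ee_i-\ee_j)$. For $\dd\in\Z^n+\frac12\deg\Gr$ put
\[D^+(\dd)=p+\min_{\zz\in\mathcal Z^+}\|\dd-\zz\|,\qquad D^-(\dd)=\min_{\zz\in\mathcal Z^-}\|\dd-\zz\|.\]
We write $D_I^\pm$ for the functions of the subgraph induced on $I$.

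We have $\lkv^2-\lkv^1=\frac12\deg\Gr-\rr$. The elements of $\mathcal Z^+$ are the vectors $\frac12\deg\Gr-\deg F$, and those of $\mathcal Z^-$ are the vectors $\kk(o)-\lkv^2+\lkv^1$. So \eqref{eq:complete} reads
\begin{equation}\label{eq:Gform}
G_1(\vv+\zz)\le G_2(\vv)\quad(\zz\in\mathcal Z^-),\qquad G_2(\vv+\zz)\le G_1(\vv)+p\quad(\zz\in\mathcal Z^+).
\end{equation}
The inequalities \eqref{eq:complete} pass to each induced subgraph. To see this, let $m_i\to\infty$ for $i\notin I$, orient the edges leaving $I$ outwards, and take $F$ inside $I$. By the Lipschitz property, \eqref{eq:complete} therefore gives
\begin{equation}\label{eq:twopoint}
G_{2,I}(\vv)-G_{1,I}(\vv')\le D_I^+(\vv-\vv'),\qquad G_{1,I}(\vv)-G_{2,I}(\vv')\le D_I^-(\vv-\vv').
\end{equation}

\begin{proposition}\label{prop:nec}
An APSIC of type $\Gr$ forces \eqref{eq:complete}.
\end{proposition}
\begin{proof}
Blow up each double point with a copy of $\CPb$. An edge $ij$ contributes $\bxi=\ee_i+\ee_j$. Proposition~\ref{prop:ineq}(a), with all $j_k=\pm\frac12$, gives the second inequality in \eqref{eq:Gform}. Read from $\LL_2$ to $\LL_1$, the concordance has negative double points. These contribute $\bxi=\ee_i-\ee_j$, which gives the first inequality.
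\end{proof}

\subsection{A model link}\label{sec:model}
Let $O$ be the trivial string link.

\begin{proposition}\label{prop:model}
There is a string link $P$, obtained from $O$ by positive crossing changes of type $\Gr$, such that for all $I$ and $\dd$:
\begin{itemize}
\item[(a)] $G_{P,I}(\dd)\ge D_I^+(\dd)$;
\item[(b)] $G_{O,I}(\ttt)-G_{P,I}(\ttt-\dd)\ge D_I^-(\dd)$ for some $\ttt$.
\end{itemize}
\end{proposition}
\begin{proof}
\emph{Construction.} Given a framed arc between two components of a link, possibly equal, push a finger of one along the arc and hook it positively with the other. This \emph{clasp} is a positive crossing change.

Let $\alpha$ and $\alpha'$ be framed arcs joining the same components. Up to framing, they are related by isotopies and by crossing changes of the arc with itself and with the link. Each such crossing change, in either direction, is effected on the clasped link by a twist along one of the two small circles around the crossing. The linking vector of this circle is $\mathbf0$ or some $\pm\ee_i$, because the two strands of the finger are antiparallel. The twist changes the framing of the finger by a fixed amount. Suppose $\alpha$ was first given sufficiently many left-handed full twists. Then we can correct the final framing by twists along $\mathbf0$ around the finger. None of these twists increases $G$.

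Now take disjoint arcs $\alpha_1,\dots,\alpha_p$, and give them $N_1\ll\dots\ll N_p$ left-handed full twists. The twisting disks used for one arc can be chosen to miss the later arcs. By induction, clasping along all the $\alpha_k$ gives a link whose $G$ is at least that of any previously specified link obtained by successive clasps of the same types.

Choose disjoint arcs on $O$, one for each edge of $\Gr$. Let $C$ be a set of vertices. Let $C_1,C_2,\dots$ be the connected components of the induced subgraph, and let $C_k$ have $p_k$ edges. Fuse the components of the unlink $O_C$ lying in each $C_k$, along bands that miss the arcs and produce an unlink again. Compare the clasped link with the split union of the knots $\#^{p_k}T(2,3)$. There are finitely many $C$, so one choice of $N_1,\dots,N_p$ works for all of them. Let $P$ be the resulting string link.

All basis elements of $C(\#^{p_k}T(2,3))$ have height $p_k$. By Proposition~\ref{prop:ineq}(b),(c) and parity,
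\begin{equation}\label{eq:odd}
G_{P,C}(\xx)\ge\sum_kp_k+\#\{k:|\xx_{C_k}|\not\equiv p_k\bmod2\}.
\end{equation}

\emph{Proof of (a).} We work in the subgraph induced on $I$ and drop $I$ from the notation. Put $f=\dd+\frac12\deg\Gr$. Then $D^+(\dd)=p+\delta$, where $\delta=\min_F\|f-\deg F\|$. Write $e(\cdot)$ for the number of edges inside a set and $e(\cdot,\cdot)$ for the number between two sets. We use Lov\'asz's deficiency form \cite{Lov} of Tutte's $f$-factor theorem. It gives a partition $S_+,S_-,C$ of the vertices with
\begin{equation}\label{eq:tutte}
\delta\le f(S_+)-f(S_-)-2e(S_+)-e(S_+,C)+\omega,
\end{equation}
where $\omega$ counts the components $C_k$ with $f(C_k)+e(S_+,C_k)$ odd.\footnote{Tutte's theorem allows loops \cite{Tut}. If $f\ge0$ and $\delta\ge2$, add a vertex of prescribed degree $\delta-2$, with many loops and many edges to each old vertex. The new graph has no factor, and a Tutte barrier for it gives \eqref{eq:tutte}. If $\delta\le1$, take $S_\pm=\emptyset$. If $f(i)<0$, some optimal $F$ avoids $i$; delete $i$ and put it in $S_-$.}

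Apply \eqref{eq:iter} to this partition at the point $\dd$. The argument $\xx$ of $G_{P,C}$ satisfies $|\xx_{C_k}|=f(C_k)-p_k-e(S_+,C_k)$. So \eqref{eq:odd} gives $G_{P,C}(\xx)\ge\sum p_k+\omega$. Also
\[\sum_{i\in S}y_id_i=f(S_+)-f(S_-)-e(S_+)+e(S_-)-\tfrac12e(S_+,C)+\tfrac12e(S_-,C).\]
Adding the terms of \eqref{eq:iter}, we find that $G_P(\dd)$ is at least $p$ plus the right hand side of \eqref{eq:tutte}.

\emph{Proof of (b).} This is the usual path-reversal argument. Choose an orientation whose vector $\zz\in\mathcal Z^-$ minimizes $\|\dd-\zz\|$. Let $S_+$ consist of the vertices reachable by directed paths from $\{i:d_i>z_i\}$, and let $S_-$ be its complement. No $j\in S_+$ has $d_j<z_j$, since otherwise reversing a path would decrease $\|\dd-\zz\|$. All edges between $S_+$ and $S_-$ point into $S_+$. Hence
\[D^-(\dd)=\sum y_i(d_i-z_i)=\sum y_id_i-e(S_+,S_-).\]
By \eqref{eq:iter}, this equals $G_O(\ttt)-G_P(\ttt-\dd)$ when all $y_it_i$ are large.
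\end{proof}

\section{Minima of translates}\label{sec:min}

\subsection{Sums of torus knots}
We first prescribe translations in each variable separately.

\begin{lemma}\label{lem:local}
Let $\KK_1,\dots,\KK_n$ be finite nonempty sets of pairs of integers $(s,\kappa)$ with $s\equiv\kappa\pmod2$, each invariant under $s\mapsto-s$. Fix $R$ and finitely many links $Z$. There are knots $K_i$ and even integers $g_i\ge0$ such that, for all these $Z$, all $I$ and all $\vv\in\Cube_R$,
\[G_{Z\#K,I}(\vv)=\sum_{i\in I}g_i+\min_{(s_i,\kappa_i)\in\KK_i}\Bigl[\sum_{i\in I}\kappa_i+G_{Z,I}(\vv-\sss)\Bigr].\]
\end{lemma}
\begin{proof}
Fix a large $N$ and an even $D\gg N$. Fix $i$ and list $\KK_i=\{(s_a,\kappa_a)\}$. Take an index $0$ and disjoint sets $E_a$ of $D+\kappa_a$ further indices. Put $\rr_a=\frac12\ee_0-\sum_{l\in E_a}\ee_l$. Since $\#E_a\equiv s_a\pmod 2$, there is an integer vector $\cc$ with $4\mid c_0$, all other $c_l$ odd, and $\cc\cdot\rr_a=s_a$ for all $a$.

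Let $\jj$ range over vectors with $j_0\in\Z+\frac12$ and all other entries integers. Add to $\cc$ a large multiple of $4\xx$, where $\xx$ is a generic positive integer vector orthogonal to all $\rr_a$. This makes all $c_l$ as large as we please. It also ensures $|\cc\cdot\jj|\ge D+N$ whenever $\jj\cdot\jj\le D+N+1$ and $\jj$ is not in the span of the $\rr_a$.

Let $K_i=\#_lT(c_l,c_l+1)$ and $g_i=D+\frac14+\sum_l(c_l^2-1)/4$, which is even. By \eqref{eq:torus}, the corners of $K_i$ have degrees $(\cc\cdot\jj,\ g_i-D-\frac14+\jj\cdot\jj)$. The vectors $\pm\rr_a$ give the corners $(\pm s_a,g_i+\kappa_a)$. Any other $\jj$ in the span is $\sum n_a\rr_a$ with $n_a\in\Z$ and $\sum n_a$ odd. Then $\sum n_a^2\ge3$, so $\jj\cdot\jj\ge3(D-\max|\kappa_a|)$.

Thus every other corner $(u,h)$ satisfies $h+|u|\ge g_i+N$. As $G_{Z,I}(\vv-\uu)\ge\|\uu\|-\|\vv\|-\beta$, such corners do not contribute to the minimum in Lemma~\ref{lem:sum} if $N$ is large. That lemma gives equality once the $c_l$ are large enough.
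\end{proof}

\subsection{Cabled Hopf links}
Local knots cannot couple different variables. For this we use cables of the Hopf link.

A \emph{family} consists of two or three vectors $\bxi_f=a_f\ee_i+b_f\ee_{i'}$ for each pair $i<i'$, with $a_f$ and $b_f$ odd. It is \emph{$N$-generic} if, for each $i$,
\[\Bigl|\sum_{f}\mu_f\xi_{f,i}\Bigr|>N\]
whenever the numbers $\mu_f\in\frac12\Z\cap[-N,N]$ are not all zero. Here $f$ runs over the vectors involving $i$.

For $\bxi_f=a\ee_i+b\ee_{i'}$, take an unlink and coil its components $i$ and $i'$ into the $(|a|,1)$- and $(|b|,1)$-cables of themselves. Orient them with winding numbers $a$ and $b$, and twist both coils together along $\bxi_f$. The result is a cabled Hopf link with components $T(|a|,|a|+1)$ and $T(|b|,|b|+1)$, together with split unknots. Let $Q_f$ be a string link with this closure. Let $Q$ be the product of all the $Q_f$, in any order. Its linking numbers are $\sum_f\xi_{f,i}\xi_{f,i'}$.

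Given $I$, let $F_r$ be the set of those $f$ that involve exactly $r$ indices from $I$. Let $\mathcal J_I=\Z^{F_1}\times(\Z+\frac12)^{F_2}$, and for $\jj\in\mathcal J_I$ put
\[\xx_I(\jj)=\sum_{f\in F_1\cup F_2}j_f(\bxi_f)_I,\qquad c_I=\sum_{f\in F_1\cup F_2}\frac{|(\bxi_f)_I|^2-1}4.\]

\begin{lemma}\label{lem:hopf}\
\begin{itemize}
\item[(a)] For every $N$ there is an $N$-generic family for which $Q$ has any prescribed linking numbers.
\item[(b)] Fix $M$ and a finite set $\WW$ of string links. If $N$ is large enough, then for every $N$-generic family, every $W\in\WW$ and all $I,\vv$,
\[G_{QW,I}(\vv)\le c_I+\min_{\jj\in\mathcal J_I}[\jj\cdot\jj+G_{W,I}(\vv-\xx_I(\jj))],\]
with equality if $G_{QW,I}(\vv)\le c_I+M$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Consider one pair of components, with required linking number $\ell$. Let $r\in\{2,3\}$ have the parity of $\ell$. Let $\mathbf a$ consist of the first $r$ of the numbers $k,k^2+2,k^3$, for a large odd $k$. This vector is primitive, so $\mathbf a\cdot\mathbf b=\ell$ has a solution $\mathbf b$ with odd entries. No short nonzero integer vector is parallel to $\mathbf a$. So some integer vector orthogonal to $\mathbf a$ is orthogonal to none of the short ones. Add a large even multiple of it to $\mathbf b$. Now all nontrivial bounded combinations of the $a_f$, and of the $b_f$, are large. Treat the pairs one after another, each on a much larger scale than the previous ones.

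(b) The inequality follows from Proposition~\ref{prop:ineq}(a) and \eqref{eq:sub}. For the equality we cancel $Q$ against a second link of the same kind. Restrict everything to $I$.

For $f\in F_2$ write $\bxi_f=(a,b)$ and $\bxi_f'=(a,-b)$. A twist along $\bxi'_f$ undoes the clasp of the companion Hopf link and adds a full twist to each coil. It turns the closure of $Q_f$ into the split union of the knots $T(|a|,2|a|+1)$ and $T(|b|,2|b|+1)$ with unknots. Call this tuple of knots $K_f$. Taking mirror images, we see that the closure of $Q_f^{-1}\#K_f$ is obtained from a slice link by a twist along $\bxi_f'$. Hence
\[G_{Q_f^{-1}\#K_f}(k_f\bxi'_f)\le k_f^2+\frac{(a-b)^2-1}4,\qquad k_f\in\Z+\tfrac12.\]
For $f\notin F_2$ the closure of $Q_f$ is already split. Let $K_f$ be the tuple of its components; then $Q_f^{-1}\#K_f$ has slice closure.

Let $K$ be the sum of all the $K_f$. Multiplying $QW$ by the string links $Q_f^{-1}\#K_f$, in the reverse order, gives a string link concordant to $W\#K$. Let $h_0$ be as in Lemma~\ref{lem:sum}. Since
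\[\frac{(a+b)^2-1}4+\frac{(a-b)^2-1}4=\frac{a^2-1}2+\frac{b^2-1}2+\frac12,\]
the inequality \eqref{eq:sub} gives
\begin{equation}\label{eq:sandwich}
G_{W\#K}\Bigl(\vv+\sum_{F_2}k_f\bxi'_f\Bigr)-h_0\le G_{QW}(\vv)-c_I+\sum_{F_2}\bigl(k_f^2+\tfrac12\bigr).
\end{equation}

Assume $G_{QW}(\vv)\le c_I+M$. Fix a half-integer $k>M+\beta+n^2$, where $\beta$ is the constant for $W$, and let each $k_f$ be $\pm k$. Below, ``bounded'' means bounded in terms of $M$, $\WW$ and $n$ only. For large $N$, Lemma~\ref{lem:sum} applies to the left side of \eqref{eq:sandwich}. By \eqref{eq:torus}, that side equals
\[\sum_{F_2}\Bigl(\Bigl\lceil\frac{(\mu_f+k_f)^2}2\Bigr\rceil+\Bigl\lceil\frac{(\mu'_f-k_f)^2}2\Bigr\rceil\Bigr)+\sum_{F_1}\mu_f^2+G_W(\uu).\]
Here $\mu_f,\mu'_f\in\Z+\frac12$ for $f\in F_2$, $\mu_f\in\Z$ for $f\in F_1$, and
\[\vv=\uu+\sum_{F_2}(\mu_fa_f\ee_i+\mu'_fb_f\ee_{i'})+\sum_{F_1}\mu_f(\bxi_f)_I.\]
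By \eqref{eq:sandwich}, the numbers $\mu_f,\mu_f'$ and the vector $\uu$ are bounded. By genericity they are determined by $\vv$, so they do not depend on the signs of the $k_f$. Now
\[\tfrac12(\mu+k)^2+\tfrac12(\mu'-k)^2-k^2=\tfrac12(\mu^2+\mu'^2)+k(\mu-\mu').\]
Choose the signs so that $k_f(\mu_f-\mu'_f)\ge0$ for all $f$. If some $\mu_f\ne\mu'_f$, then \eqref{eq:sandwich} gives $k-\frac12\#F_2-\beta\le M$, which is false.

So $\mu_f=\mu'_f$ for all $f\in F_2$. Exactly one of $\mu_f\pm k_f$ is odd, so the two ceilings add up to $\mu_f^2+k_f^2+\frac12$. Thus \eqref{eq:sandwich} becomes $\jj\cdot\jj+G_W(\vv-\xx_I(\jj))\le G_{QW}(\vv)-c_I$ with $\jj=(\mu_f)$.
\end{proof}

\subsection{Arbitrary translates}
Together, the two lemmas allow any finite set of translations, with weights.

\begin{proposition}\label{prop:min}
Let $\Gamma$ be $\ell$-admissible, let $\WW$ be a finite set of string links, and fix $R,R'$. There are a string link $Y$ with linking numbers $-\ell$ and even integers $g_i\ge0$ such that, for all $W\in\WW$, all $I\ne\emptyset$ and all $\vv\in\Cube_{R'}$,
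\[G_{YW,I}(\vv)=\sum_{i\in I}g_i+\min_{\ttt\in\Cube_R}[G_{W,I}(\vv-\ttt)-\Gamma_I(\ttt)].\]
\end{proposition}
\begin{proof}
Enumerate the pairs $(I_a,\ttt_a)$, $a=1,2,\dots$, where $I_a\neq\emptyset$ and $\ttt_a\in\Cube_R$ lies in the domain of $\Gamma_{I_a}$. Take $M$ large, then $N\gg M$, and then an $N$-generic family with linking numbers $-\ell$. We write $O(1)$ for quantities bounded independently of $M$, $N$ and the family. Let $\jj^a\in\mathcal J_{I_a}$ have the entry $a$ on $F_1$ and the entry $a+\frac12$ on $F_2$.

Put $w_i=\frac14\sum_f\xi_{f,i}^2$. The linking numbers are fixed, so $c_I=\sum_{i\in I}w_i+O(1)$. The vector $\sss_a=\ttt_a-\xx_{I_a}(\jj^a)$ is integral. We have $c_I+\jj\cdot\jj\equiv|\xx_I(\jj)|\pmod2$ for all $\jj\in\mathcal J_I$. So we can choose integers $\kappa_{a,i}\equiv s_{a,i}\pmod2$, for $i\in I_a$, with
\[\kappa_{a,i}=-w_i+O(1),\qquad\sum_{i\in I_a}\kappa_{a,i}=-\Gamma_{I_a}(\ttt_a)-c_{I_a}-\jj^a\cdot\jj^a.\]
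Apply Lemma~\ref{lem:local} to the links $QW$, with $\KK_i=\{(\pm s_{a,i},\kappa_{a,i}):i\in I_a\}$, and put $Y=Q\#K$. It remains to find the minimum of
\begin{equation}\label{eq:choice}
\sum_{i\in I}\kappa_{a_i,i}+G_{QW,I}(\vv-\sss),\qquad s_i=\varepsilon_is_{a_i,i},
\end{equation}
over all choices of indices $a_i$ and signs $\varepsilon_i$.

Call a choice \emph{matched} if all $(a_i,\varepsilon_i)$ equal one pair $(a,\varepsilon)$ with $I_a=I$. For a matched choice, the inequality of Lemma~\ref{lem:hopf}(b) gives $G_{QW,I}(\vv-\sss)\le c_I+M$.

Conversely, suppose this bound holds for some choice. Lemma~\ref{lem:hopf}(b) gives $\jj\in\mathcal J_I$ attaining the minimum, and both $\jj$ and $\vv-\sss-\xx_I(\jj)$ are bounded in terms of $M$. Genericity forces $j_f=\varepsilon_ij_f^{a_i}$ for all $i\in I$ and all $f$ involving $i$. The number $j_f$ fails to be an integer exactly when the other index of $f$ lies in $I$. Hence $I_{a_i}=I$. Any two indices of $I$ share some $f$, so the pairs $(a_i,\varepsilon_i)$ coincide. Thus the choice is matched and $\jj=\varepsilon\jj^a$.

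So a matched choice contributes exactly $G_{W,I}(\vv-\varepsilon\ttt_a)-\Gamma_I(\varepsilon\ttt_a)$ to \eqref{eq:choice}. Every other choice contributes at least $M-O(1)$, and is irrelevant for large $M$.
\end{proof}

\section{A duality formula}\label{sec:dual}

In general $G_Z$ does not determine $G_{Z^{-1}}$. We show that it determines $G_{Z^{-1}\#B}$ for suitable local knots $B$.

\subsection{A pair of staircases}
For a sum $L$ of L-space knots, let $\varphi_L(u)$ be the minimum of $h+|u-u'|$ over its corners $(u',h)$. Then $G_L\le\varphi_L$.

\begin{lemma}\label{lem:KL}
Let $g\ge0$ be even and let $N\ge1$. There are an L-space knot $K$, a sum $L$ of L-space knots and an integer $u_0>0$ such that $\varphi=\varphi_L$ satisfies:
\begin{itemize}
\item[(a)] $G_K(0)=\varphi(0)+g$;
\item[(b)] $\varphi(u)+g-N\ge G_K(u\pm N)$ for $|u|\le u_0$;
\item[(c)] $\varphi(u)-N\ge G_K(u-N)$ for $u>u_0$;
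\item[(d)] $\varphi(u)-2N\ge G_K(u)$ for $u=u_0,u_0+1$.
\end{itemize}
\end{lemma}
\begin{proof}
Take an odd $\kappa\gg N$, and put $k=2\kappa$, $q=k+1$ and $\alpha=q^2+7$. The $(q,q+1)$-cable $D$ of $T(2,3)$ is an L-space knot \cite{Hed}. By the cabling formula for $\Delta$, its set $\Sigma$ consists of the numbers $qa+(q+1)b$ with $a\in\{0,2,3,4,\dots\}$ and $0\le b<q$. The runs start at $q\nu$ for $2\le\nu<q$ and at $(q+1)\nu$ for $0\le\nu\le q$. So the corners of $D$ are
\begin{align*}
&\bigl(qj,\ \tfrac\alpha4+j^2\bigr),&&j\in\Z,\ |j|\le\tfrac{q-3}2,\\
&\bigl((q+1)j,\ \tfrac\alpha4+j^2+\tfrac{2q-7}4\bigr),&&j\in\Z+\tfrac12,\ |j|\le\tfrac q2.
\end{align*}

Let $\pi_\alpha(u)=u^2/\alpha+\alpha/4$ for $|u|\le\alpha/2$, and $\pi_\alpha(u)=|u|$ otherwise. This function is convex in $u$, and its derivative in $\alpha$ lies in $[0,\frac14]$. The central corner and the two extreme corners lie on its graph. All the others lie strictly above it: for the first kind because $q^2<\alpha$, and for the second kind by at least $(7q^2-18q-25)/(4\alpha)$.

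Let $\psi$ be the lower convex hull of the corners, extended by $|u|$. It has a kink at $0$, and the extreme corners have $|u|>\alpha/2+1$. Hence for some $\epsilon>0$,
\[\psi(u)-\pi_\alpha(u)\ge\epsilon|u|\qquad\text{for }|u|\le\alpha/2+1.\]
Fix an integer $u_0\ge(2N+k+g)/\epsilon$.

The number $\alpha/4=\kappa^2+\kappa+2$ is even and prime to $\kappa$. So the equation $m\kappa^2+\kappa=s\alpha/4+g$ has arbitrarily large solutions $m,s$, and $m$ is odd. Take a large solution and put
\[K=T(k,mk+1),\qquad L=\#^sD.\]
By \eqref{eq:torus},
\begin{equation}\label{eq:zigzag}
G_K(u)=m\kappa^2+\kappa-\dist(u,k\Z)\qquad\text{for }|u|\le m\kappa.
\end{equation}
Since $\varphi(0)=s\alpha/4$, this gives (a).

A corner of $L$ with a factor of the second kind has height at least $\varphi(0)+N$. Any other corner has Alexander degree congruent to $\sum j_l$ modulo $k$, and height $\varphi(0)+\sum j_l^2$. Hence $\varphi(u)\ge\varphi(0)+\min\{\dist(u,k\Z),N\}$. Also $\dist(u\pm N,k\Z)\ge N-\dist(u,k\Z)$. With \eqref{eq:zigzag} this gives (b), once $m\kappa\ge u_0+N$.

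By \eqref{eq:torus}, the corners of $K$ lie on or below the graph of $\pi_{mk^2}$, and they are $k$ apart. As $mk^2\le s\alpha+4g$,
\[G_K(u)\le\pi_{mk^2}(u)+k\le s\pi_\alpha(u/s)+k+g.\]
By convexity $\varphi(u)\ge s\psi(u/s)$. So $\varphi(u)-G_K(u)\ge2N$ for $u_0\le u\le s(\alpha/2+1)$. For large $s$ this range includes $u_0+1$ and reaches $g(K)+N$. This gives (d), and by the Lipschitz property it gives (c) for $u\le g(K)+N$. For larger $u$ we have $G_K(u-N)=u-N\le\varphi(u)-N$.
\end{proof}

\subsection{The formula}
\begin{proposition}\label{prop:dual}
Fix even integers $g_i\ge0$, a number $R$, and finitely many string links $Z$. There are knots $B=(B_1,\dots,B_n)$ such that each $X=Z^{-1}\#B$ satisfies
\[G_{X,I}(\vv)=\max\Bigl\{\partial G_{X,I}(\vv),\ \sum_{i\in I}g_i-G_{Z,I}(\vv)\Bigr\}\]
for all $I\ne\emptyset$ and $\vv\in\Cube_R$.
\end{proposition}
\begin{proof}
We take $B_i=K_i\#L_i^{-1}$, where $K_i,L_i$ are given by Lemma~\ref{lem:KL} for $g_i$ and a large $N$. There are finitely many triples $(Z,I,\vv)$. So it is enough to show that the formula holds for one triple whenever $N$ is large. We may assume $I=\{1,\dots,n\}$.

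\emph{Step 1: the lower bound.} Fix a large integer $\tau$, depending only on $Z$ and $R$. Put $\gamma_i(0)=g_i$ and $\gamma_i(\pm\tau)=\tau$. By \eqref{eq:sub} and Lemma~\ref{lem:KL}(a), $G_{B_i}(0)\ge g_i$. Also $G_{B_i}(\pm\tau)\ge\tau$. The string link $XZ$ is concordant to $O\#B$, so \eqref{eq:sub} gives
\begin{equation}\label{eq:h}
G_X(\vv)\ge h:=\max_{\ttt\in\{0,\pm\tau\}^n}\Bigl[\sum\gamma_i(t_i)-G_Z(\ttt-\vv)\Bigr].
\end{equation}
This holds for all $\vv$ and for all sublinks.

Consider a term with $t_i=\varepsilon\tau$. Use the equality case of \eqref{eq:bdry} for $Z$, and then \eqref{eq:h} for the sublink $\hat\imath$. This shows that the term is at most the right hand side of \eqref{eq:bdry} for $X$. So it is at most $\partial G_X(\vv)$. The term with $\ttt=\mathbf0$ is $\sum g_i-G_Z(\vv)$. It remains to prove $G_X(\vv)\le h$.

\emph{Step 2: a model for $C(B_i)$.} Drop the index $i$ and let $\LA=\F[U^{\pm1},V^{\pm1}]$. Let $\MM_-$, $\MM_0$, $\MM_+\subset\LA$ be the $\F[U,V]$-modules spanned by the monomials of degree $(u,h')$ with $h'\ge-u$, $h'\ge g-|u|$ and $h'\ge u$ respectively. Consider the complex
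\[\BB=[\,\MM_-\oplus\MM_0\oplus\MM_+\longrightarrow\LA\oplus\LA\,],\qquad(a,b,c)\mapsto(a+b,b+c).\]
Heights in the second term are raised by one. Define a subcomplex $\BB^N$ as follows. Replace $\MM_-$, $\MM_+$ and $\LA$ by the submodules generated by $U^{-N}$, $V^{-N}$ and $(UV)^{-N}$. Replace $\MM_0$ by the submodule generated by $(UV)^{g/2}U^{-N}$ and $(UV)^{g/2}V^{-N}$. Then $\BB$ is the increasing union of the $\BB^N$.

Let $x_u$ be the monomial of degree $(u,\varphi(u))$, for $u$ in a large symmetric interval. Let $m_u$ be the least common multiple of $x_u$ and $x_{u+1}$; it is one of these two. The ideal generated by the $x_u$ has a free resolution $P_\varphi$, with generators $x_u$ and one relation at each $m_u$. The complex $C(L)$ is a tensor product of staircases. So it is free, lies in nonnegative homological degrees, and maps onto this ideal. The map lifts to $C(L)\to P_\varphi$. Using (F2) and (F3) we get
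\begin{equation}\label{eq:maps}
\BB^N\longrightarrow P_\varphi^*\otimes I_K\xleftarrow{\ \simeq\ }P_\varphi^*\otimes C(K)\longrightarrow C(L)^*\otimes C(K)=C(B),
\end{equation}
where the first map is defined as follows. We have
\[P_\varphi^*\otimes I_K=\Bigl[\,\bigoplus x_u^{-1}I_K\longrightarrow\bigoplus m_u^{-1}I_K\Bigr].\]
Include the truncations of $\MM_-$, $\MM_0$, $\MM_+$ diagonally into the summands with $u<-u_0$, $|u|\le u_0$ and $u>u_0$ respectively. Include the two truncations of $\LA$ into the summands for $m_{-u_0-1}$ and $m_{u_0}$. These inclusions exist by Lemma~\ref{lem:KL}(b)--(d) and symmetry. All maps in \eqref{eq:maps} preserve degrees, and they become quasi-isomorphisms when $U$ and $V$ are inverted.

Put $C=C(Z^{-1})$. It is now enough to find a non-torsion class of degree $(\vv,h)$ in $C\otimes_\RR\bigotimes_i\BB_i$. Indeed, this complex does not depend on $N$. A representing cycle lies in $C\otimes_\RR\bigotimes_i\BB_i^N$ for all large $N$, and \eqref{eq:maps} carries its class to a non-torsion class of $C(X)$.

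\emph{Step 3: duality.} The complex $\BB_i$ is quasi-isomorphic to $[\LA_i\to\EE_i]$, where
\[\EE_i=\LA_i/\MM_-\oplus\LA_i/\MM_0\oplus\LA_i/\MM_+.\]
Tensoring these complexes with $C$ gives an $n$-dimensional cube. Suppose a vertex involves both some $\LA_i$ and some $\EE_j$. There $U_iV_i$ is invertible and $U_jV_j$ is locally nilpotent, so the vertex is acyclic by (F1). The spectral sequence of the cube therefore has only one further differential,
\[d_n\colon H_*\Bigl(C\otimes_\RR\bigotimes\LA_i\Bigr)\longrightarrow H_*\Bigl(C\otimes_\RR\bigotimes\EE_i\Bigr).\]
It commutes with $U_1V_1$ and has degree $(\mathbf0,1-n)$. Let $\theta$ be the generator of the source in degree $(\vv,h)$. We must show that $d_n\theta=0$.

In Alexander degree $\vv$, only monomials whose Alexander degree is bounded in terms of $Z$ and $R$ occur. For large $\tau$ we may therefore replace $\MM_\pm$ by the span of the monomials with $h'\ge\tau-|u\mp\tau|$. The three summands of $\EE_i$ are then indexed by $t\in\{0,\pm\tau\}$. Each is the graded dual of $\F[U_i,V_i]$, shifted so that its top monomial has degree $(t,\gamma_i(t)-2)$.

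By (F3), the summand of $C\otimes_\RR\bigotimes\EE_i$ indexed by $\ttt$ is a shifted graded dual of $C(Z)$. Its part of degree $(\vv,h+1-n)$ is dual to the part of $C(Z)$ of Alexander degree $\ttt-\vv$ and height
\[(n-1)+\sum(\gamma_i(t_i)-2)-(h+1-n)=\sum\gamma_i(t_i)-h-2.\]
By \eqref{eq:h} this height is less than $G_Z(\ttt-\vv)$. So all homology of $C(Z)$ in this degree is torsion. But $\theta$ is divisible by every power of $U_1V_1$, and hence so is $d_n\theta$. A functional with this property vanishes on torsion. Thus $d_n\theta=0$, and $\theta$ lifts to the required class.
\end{proof}

\section{Realization of admissible functions}\label{sec:real}

We realize an admissible function by a string link whose products with finitely many others can also be computed.

\begin{theorem}\label{thm:div}
Let $\Gamma$ be $\ell$-admissible and let $\WW$ be a finite set of string links. There is a string link $X$ with linking numbers $\ell$ such that
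\[G_{W^{-1}X}=\Gamma\oslash G_W\qquad\text{for all }W\in\WW.\]
\end{theorem}
\begin{proof}
Let $R$ be a radius of $\Gamma$, and let $R'$ be a radius of all the functions $\Gamma\oslash G_W$. Take $Y$ and $g_i$ from Proposition~\ref{prop:min}. Take $B$ from Proposition~\ref{prop:dual}, applied to the string links $YW$ and to $R'$. Put $X=Y^{-1}\#B$, so that $W^{-1}X=(YW)^{-1}\#B$. The constants $g_i$ cancel, and on $\Cube_{R'}$ we get
\[G_{W^{-1}X,I}(\vv)=\max\Bigl\{\partial G_{W^{-1}X,I}(\vv),\ \max_{\ttt\in\Cube_R}[\Gamma_I(\ttt)-G_{W,I}(\ttt-\vv)]\Bigr\}.\]
By \eqref{eq:divbox}, the function $\Gamma_I\oslash G_{W,I}$ satisfies the same recursion. The theorem follows from Lemma~\ref{lem:compare} by induction on $I$.
\end{proof}

\begin{corollary}\label{cor:real}
Every $\ell$-admissible function comes from a link with linking numbers $\ell$.
\end{corollary}
\begin{proof}
Take $W=O$. Since $\Gamma$ is $1$-Lipschitz, $\Gamma\oslash G_O=\Gamma$.
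\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{theorem}\label{thm:main}
Let $\ell^2_{ij}=\ell^1_{ij}+\eta_{ij}$ for $i\neq j$. For functions $J_1,J_2\colon\Z^n\to\Z$ the following are equivalent.
\begin{itemize}
\item[(a)] They are the $J$-functions of links with linking numbers $\ell^1,\ell^2$ joined by an APSIC of type $\Gr$.
\item[(b)] They are the $J$-functions of such links related by positive crossing changes of type $\Gr$.
\item[(c)] Each $J_s$ is $\ell^s$-admissible, and \eqref{eq:complete} holds.
\end{itemize}
\end{theorem}
\begin{proof}
Clearly (b) implies (a), and (a) implies (c) by Proposition~\ref{prop:nec}. Assume (c). Let $G_1,G_2$ be the corresponding normalized functions, with a common radius $R$. Put $Z_1=O$ and $Z_2=P$, the model of Proposition~\ref{prop:model}. We will find string links $X,X'$ such that $X'^{-1}Z_sX$ has linking numbers $\ell^s$ and function $G_s$, for $s=1,2$. This gives (b).

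\emph{Step 1: pairs of points.} For all $I$, all $s,s'\in\{1,2\}$ and all $\vv,\vv'$, there is $\ttt$ with
\begin{equation}\label{eq:witness}
G_{Z_s,I}(\ttt)-G_{Z_{s'},I}(\ttt-\vv+\vv')\ge G_{s,I}(\vv)-G_{s',I}(\vv').
\end{equation}
For $s\ne s'$ this follows from \eqref{eq:twopoint} and Proposition~\ref{prop:model}; when $s=2$ take $\ttt=\vv-\vv'$. For $s=s'$, take $\ttt$ deep in an orthant containing $\vv-\vv'$. Then the left side is $\|\vv-\vv'\|$. Let $\Omega_{I,s}$ be a finite set containing such a point $\ttt$ for each $s'$ and all $\vv,\vv'\in\Cube_R$.

\emph{Step 2: an auxiliary function.} We construct an admissible $\Theta$ with zero linking numbers, points $\uu_{I,s}$ and integers $C_{I,s}$ such that
\begin{equation}\label{eq:theta}
\Theta_I(\uu_{I,s}+\ttt)\le C_{I,s}+G_{Z_s,I}(\ttt)\quad\text{for all }\ttt,\text{ with equality on }\Omega_{I,s}.
\end{equation}
For each $I\neq\emptyset$, choose $\uu_{I,s}$ in the domain of $G_{Z_s,I}$ so that the four points $\pm\uu_{I,1},\pm\uu_{I,2}$ are far apart. Then choose $C_{I,s}\equiv|\uu_{I,s}|\pmod2$ with $|C_{I,1}-C_{I,2}|\le1$, growing very rapidly with $\#I$. Put $\Phi_\emptyset=0$ and
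\begin{align*}
\Phi_I(\xx)&=\max_{s,\ \pm,\ \ttt\in\Omega_{I,s}}\bigl[C_{I,s}+G_{Z_s,I}(\ttt)-\|\pm\xx-\uu_{I,s}-\ttt\|\bigr],\\
\Theta_I(\xx)&=\max_{I'\subset I}\bigl[\Phi_{I'}(\xx_{I'})+\|\xx_{I\setminus I'}\|\bigr].
\end{align*}
These functions are even and $1$-Lipschitz, and they have the right parity. For large $|x_i|$, the terms with $i\in I'$ are dominated by the term with $I'=\emptyset$. So $\Theta$ is admissible.

Now evaluate at $\xx=\uu_{I,s}+\ttt$. The terms of $\Phi_I$ with index $s$ and sign $+$ satisfy \eqref{eq:theta} by the Lipschitz property, and they give equality on $\Omega_{I,s}$. Every other term is at most $C_{I,s}+\|\ttt\|-\beta$, which is at most $C_{I,s}+G_{Z_s,I}(\ttt)$. For the other terms of $\Phi_I$ this holds because the four points are far apart. For the terms with $I'\ne I$ it holds because $C_{I,s}$ is large.

\emph{Step 3: one point for all pairs.} Theorem~\ref{thm:div} gives $X'$ such that $W_s=Z_s^{-1}X'$ has function $\Theta\oslash G_{Z_s}$, for $s=1,2$. Fix $I$ and $s$, put $\uu=\uu_{I,s}$, and drop $I$ from the notation. By \eqref{eq:theta}, $G_{W_s}(\uu)=C_{I,s}$. For $\vv,\vv'\in\Cube_R$, take $\ttt\in\Omega_{I,s}$ as in \eqref{eq:witness}. Then
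\[G_{W_{s'}}(\uu+\vv-\vv')\ge\Theta(\uu+\ttt)-G_{Z_{s'}}(\ttt-\vv+\vv')\ge C_{I,s}+G_s(\vv)-G_{s'}(\vv').\]
In other words,
\begin{equation}\label{eq:universal}
G_{s'}(\vv')+G_{W_{s'}}(\uu+\vv-\vv')\ge G_s(\vv)+G_{W_s}(\uu).
\end{equation}
This extends to all $\vv'$, because $G_{s'}$ grows at unit speed outside $\Cube_R$ and $G_{W_{s'}}$ is $1$-Lipschitz.

\emph{Step 4: conclusion.} Put
\[\Gamma=\min(G_1*G_{W_1},\ G_2*G_{W_2}).\]
Both terms are $\ell^1$-admissible, so $\Gamma$ is too. Theorem~\ref{thm:div} gives $X$ with linking numbers $\ell^1$ and $G_{W_s^{-1}X}=\Gamma\oslash G_{W_s}$. Since $\Gamma\le G_s*G_{W_s}$, we have $\Gamma\oslash G_{W_s}\le G_s$. By \eqref{eq:universal},
\[\Gamma_I(\uu_{I,s}+\vv)=G_{s,I}(\vv)+G_{W_s,I}(\uu_{I,s})\qquad\text{for }\vv\in\Cube_R.\]
Hence $\Gamma_I\oslash G_{W_s,I}=G_{s,I}$ on $\Cube_R$, for every $I$. By Lemma~\ref{lem:compare} and induction on $I$, equality holds everywhere. Thus $W_s^{-1}X=X'^{-1}Z_sX$ has linking numbers $\ell^s$ and function $G_s$.
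\end{proof}

\begin{thebibliography}{99}
\bibitem{AGL} A.~Alishahi, E.~Gorsky and B.~Liu, \emph{Splitting maps in link Floer homology and integer points in permutahedra}, arXiv:2307.07741.
\bibitem{BCG} J.~Bodn\'ar, D.~Celoria and M.~Golla, \emph{A note on cobordisms of algebraic knots}, Algebr. Geom. Topol. \textbf{17} (2017); arXiv:1509.08821.
\bibitem{BG} M.~Borodzik and E.~Gorsky, \emph{Immersed concordances of links and Heegaard Floer homology}, Indiana Univ. Math. J. \textbf{67} (2018); arXiv:1601.07507.
\bibitem{BL} M.~Borodzik and C.~Livingston, \emph{Semigroups, $d$-invariants and deformations of cuspidal singular points of plane curves}, J. London Math. Soc. \textbf{93} (2016).
\bibitem{GLM} E.~Gorsky, B.~Liu and A.~H.~Moore, \emph{Surgery on links of linking number zero and the Heegaard Floer $d$-invariant}, arXiv:1810.10178.
\bibitem{GN} E.~Gorsky and A.~N\'emethi, \emph{Lattice and Heegaard Floer homologies of algebraic links}, Int. Math. Res. Not. (2015).
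\bibitem{Hed} M.~Hedden, \emph{On knot Floer homology and cabling II}, Int. Math. Res. Not. (2009).
\bibitem{Hom} J.~Hom, \emph{A note on the concordance invariants epsilon and upsilon}, Proc. Amer. Math. Soc. \textbf{144} (2016).
\bibitem{Liu} B.~Liu, \emph{Four genera of links and Heegaard Floer homology}, arXiv:1805.02122.
\bibitem{Lov} L.~Lov\'asz, \emph{Subgraphs with prescribed valencies}, J. Combin. Theory \textbf{8} (1970), 391--416.
\bibitem{NW} Y.~Ni and Z.~Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. \textbf{706} (2015); arXiv:1009.4720.
\bibitem{OS03} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003).
\bibitem{OS05} P.~Ozsv\'ath and Z.~Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology \textbf{44} (2005).
\bibitem{OS08} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks, link invariants and the multi-variable Alexander polynomial}, Algebr. Geom. Topol. \textbf{8} (2008).
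\bibitem{Ras} J.~Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis, Harvard University, 2003.
\bibitem{Sa1} K.~Sato, \emph{A full-twist inequality for the $\nu^+$-invariant}, arXiv:1706.02820.
\bibitem{Sa2} K.~Sato, \emph{The $\nu^+$-equivalence classes of genus one knots}, arXiv:1907.09116.
\bibitem{Tut} W.~T.~Tutte, \emph{Graph factors}, Combinatorica \textbf{1} (1981), 79--97.
\bibitem{Zem} I.~Zemke, \emph{Link cobordisms and absolute gradings on link Floer homology}, Quantum Topol. \textbf{10} (2019); arXiv:1701.03454.
\end{thebibliography}

\end{document}
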